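\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{corollary}[fact]{Corollary}

\newcommand{\M}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\nat}{\M{N}}
\newcommand{\bool}{\M{2}}
\newcommand{\btrue}{\M{true}}
\newcommand{\bfalse}{\M{false}}
\newcommand{\col}{\M{C}}
\newcommand{\Prop}{\M{Prop}}
\newcommand{\XM}{\M{XM}}
\newcommand{\RF}{\M{RF}}
\newcommand{\FI}{\M{FI}}
\newcommand{\IP}{\M{IP}}
\newcommand{\MP}{\M{MP}}
\newcommand{\LPO}{\M{LPO}}
\newcommand{\LA}{\M{LA}}
\newcommand{\BK}{\M{BK}}
\newcommand{\DS}{\M{DS}}
\newcommand{\WC}{\M{WC}}
\newcommand{\SXM}[1]{\ensuremath{\Sigma^0_{#1}\text{-}\M{XM}}}
\newcommand{\TT}{\M{T}}
\newcommand{\toot}{\leftrightarrow}
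\newcommand{\mUP}{\models_{\M{UP}}}
\newcommand{\mw}{\models_{\M{w}}}
\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{The Constructive Strength of\\ S1S and Büchi Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Lichter and Smolka verify Büchi's decision procedure for S1S in constructive
type theory from a Ramseyan assumption RF, which they show equivalent to the
existence of complement automata. We determine the strength of both the
assumption and the conclusion. RF is equivalent to excluded middle for
$\Sigma^0_2$ propositions. For a single finite semigroup it is provable,
equivalent to the infinite pigeonhole principle, or as strong as RF, and we say
which. Decidability needs much less. Büchi's procedure is correct if and only if
the bounded-width König lemma has no counterexample, and this follows from
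Markov's principle. No decision procedure can be verified without an
assumption. Sheaf and realizability models show that all these levels are
distinct. In particular, RF does not imply excluded middle, and it does not
follow from the pigeonhole principle together with the usual statement of
Büchi's complementation theorem.
\end{abstract}

\section{Introduction}

Büchi~\cite{Buechi} decides S1S, the monadic second-order logic of
$(\nat,<)$, by translating a formula into an automaton on infinite sequences
and testing the automaton for emptiness. Lichter and Smolka~\cite{LS} analyse
this argument in the type theory of Coq, where sets of numbers are boolean
sequences and excluded middle (\XM) is not available. They distinguish
\textit{AS semantics}, which admits all sequences, from \textit{UP semantics},
which admits only ultimately periodic ones. For UP semantics the argument is
constructive. For AS semantics they assume \RF: every sequence over a finite
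semigroup has a Ramseyan factorisation.

Their main theorem says that \RF\ is equivalent to six other properties. These
are the additive Ramsey theorem (\M{RA}), a Ramseyan pigeonhole principle
(\M{RP}), excluded middle for satisfaction of formulas (\M{FX}) and for
acceptance by automata (\M{AX}), the existence of complement automata (\M{AC}),
and the fact that UP sequences determine the language of an automaton (\M{AU}).
They place these properties between \XM\ and the infinite pigeonhole principle
\IP, and they expect that \RF\ does not imply \XM. This leaves two questions. How
much classical logic is contained in \RF? And how much is needed to decide S1S?

We show that \RF\ is exactly excluded middle for $\Sigma^0_2$ propositions
(Theorem~\ref{thm-rf}). We also classify all its instances. For a fixed finite
semigroup $\Gamma$, it is provable if $\Gamma$ is nilpotent, equivalent to \RF\
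if $\Gamma$ has two comparable idempotents, and equivalent to \IP\ in all other
cases (Theorem~\ref{thm-tri}).

Our main result removes \RF\ from the decidability theorem. We isolate a
\textit{lookahead principle} \LA, which is a single sentence of S1S and a
consequence of Markov's principle~\MP. Büchi's procedure is correct for AS
semantics if and only if \LA\ holds (Theorem~\ref{thm-la}). Moreover, \LA\ is
equivalent to the bounded-width König lemma with a doubly negated conclusion.
A double negation translation does not give this result, since the witnesses of
second-order quantifiers must be functions, and constructing them requires
searches whose termination is known only under double negation. We show that
one very simple search is enough to simulate all the others.

Let \DS\ say that AS satisfiability is decidable by some function. We obtain the
implications
\[
\XM~\to~\RF~\to~\IP~\to~\MP~\to~\LA~\to~\DS
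\]
and prove that none can be reversed and that \DS\ is unprovable
(Theorem~\ref{thm-main}). So the expectation of Lichter and Smolka is correct, and
the assumption in the decidability theorem cannot be dropped altogether. Finally,
\M{AC} asks that every sequence be accepted by an automaton or by its complement.
The usual statement of Büchi's theorem, which we call \WC, asks only that the
second automaton accept the sequences that the first does not accept. We show
that \WC\ does not imply \RF, even together with \IP.

The closest earlier work besides~\cite{LS} is by Ko{\l}odziejczyk, Michalewski,
Pradic, and Skrzypczak~\cite{KMPS}. Over the classical system RCA$_0$ they show
that additive Ramsey, complementation, and decidability are all equivalent to
$\Sigma^0_2$ induction, and that these imply the bounded-width König lemma. With
full induction but without \XM, the three statements turn out to be pairwise
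inequivalent. Pauly, Pradic, and Sold\`a~\cite{PPS} find that the additive Ramsey
theorem has Weihrauch degree $\M{TC}_{\mathbb N}^*\times(\LPO')^*$, which is a
computational counterpart of Theorem~\ref{thm-rf}. Oggad~\cite{Oggad} shows that
the principle \FI\ used in that theorem characterises the agreement of Muller
and Büchi acceptance for finite partial higher-dimensional automata. For
first-order arithmetic, the hierarchy of fragments of \XM\ and its separations are
due to Akama et al.~\cite{ABHK}, and Berardi and Steila~\cite{BS} locate Ramsey's
theorem for pairs in it. The model constructions we use are known in
outline and are credited where they appear.

\paragraph{Organisation of the paper}
After the preliminaries we reduce Ramseyan factorisations to labellings of
positions, and use this to characterise \RF\ and its instances. We then introduce
\LA\ and a weak form of Büchi acceptance, and prove the decidability theorem. Up
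to this point all reasoning is constructive. The three sections on models use
classical set theory. The proofs have not been machine-checked.

\section{Preliminaries}

We use the notation of~\cite{LS}. A \df{sequence} over $A$ is a function
$\nat\to A$. For a boolean sequence $\beta$ we write $n\in\beta$ if
$\beta n=\btrue$. Strings are nonempty, $\sigma_i^j$ is the string
$\sigma i\cdots\sigma(j-1)$ for $i<j$, and $xy^\omega$ is the \df{UP sequence}
$xyyy\cdots$. A finite type comes with an equality test and a list of its
elements. A predicate is \df{decidable} if a boolean function decides it.
\df{Constructive choice} computes the least witness of a decidable predicate on
numbers from a proof that a witness exists. No other choice principle is assumed.

A proposition $P$ is \df{stable} if $\neg\neg P\to P$. Negations and decidable
propositions are stable, and stability is preserved by conjunction, implication,
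and universal quantification. When proving a stable goal we may, finitely often,
remove a double negation from an assumption or make a case distinction on an
arbitrary proposition.

A boolean sequence $\beta$ is \df{finite} if
$\exists k\,\forall n\ge k.~n\notin\beta$, \df{infinite} if
$\forall k\,\exists n\ge k.~n\in\beta$, and \df{unbounded} if it is not finite.
The last condition is equivalent to
$\forall k.~\neg\neg\exists n\ge k.~n\in\beta$. We use three propositions:
\begin{itemize}
\item[\IP\ $:=$] Every sequence over a finite type takes some value infinitely often.
\item[\LPO\ $:=$] Every boolean sequence has an element or is constantly false.
\item[\MP\ $:=$] Every boolean sequence that is not constantly false has an element.
\end{itemize}
Assuming \MP, unbounded sequences are infinite.

\begin{fact}\label{fact-php}
Let $\sigma$ be a sequence over a finite type and
$\beta_a:=\{n\in\beta\mid\sigma n=a\}$.
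\begin{enumerate}
\item If $\beta$ is unbounded, then $\neg\neg\exists a.~\beta_a$ is unbounded.
\item Assuming \IP, if $\beta$ is infinite, then some $\beta_a$ is infinite.
\end{enumerate}
\end{fact}
\begin{proof}
For (1), suppose no $\beta_a$ is unbounded. The goal is falsity, so we may assume a
bound for every $\beta_a$. Their maximum bounds $\beta$. For (2), enumerate $\beta$
by constructive choice and apply \IP\ along the enumeration.
\end{proof}

The letter $\Gamma$ ranges over finite semigroups, written additively. Their
elements are \df{colors}, and $\col x$ is the sum of the letters of a string $x$.
Let $\sigma$ be a sequence over $\Gamma$. A \df{Ramseyan factorisation} cuts
$\sigma$ into strings that, except for the first, have a common color. A boolean
sequence $\beta$ is \df{homogeneous} for $\sigma$ if $\col(\sigma_i^j)$ is the same
for all $i<j$ in $\beta$. Positions $i$ and $j$ \df{merge at} $k$ if $i,j<k$ and
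$\col(\sigma_i^k)=\col(\sigma_j^k)$. We write $i\sim j$ if they merge at some $k$.

\begin{fact}[{\cite[Sections 3, 11, 13]{LS}}]\label{fact-ls1}~
\begin{enumerate}
\item $\sigma$ has a Ramseyan factorisation iff it has an infinite homogeneous
  sequence.
\item Positions that merge at $k$ merge at all $l\ge k$, and $\sim$ is an
  equivalence relation. A list of pairwise non-merging positions has at most
  $|\Gamma|$ members.
\item \RF, \M{RA}, \M{RP}, \M{FX}, \M{AX}, \M{AC}, and \M{AU} are equivalent.
  Moreover, $\XM\to\RF$, $\RF\to\IP$, and $\IP\to\MP$.
\end{enumerate}
\end{fact}

An NFA $A$ \df{accepts} $\sigma$, written $\sigma\models A$, if it has a run on
$\sigma$ whose set of accepting positions is infinite. For a string $x$ let
$\gamma_Ax$ be the pair $(V_1,V_2)$ of the following relations on states. $V_1$
contains $(p,q)$ if $A$ has a path on $x$ from $p$ to $q$, and $V_2$ contains
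$(p,q)$ if some such path visits an accepting state before its last position. A
pair $(x,y)$ is a \df{match} of $A$ if $(p,q)\in(\gamma_Ax)_1$ and
$(q,q)\in(\gamma_Ay)_2$ for some initial state $p$ and some state $q$.

Formulas of \df{S1S} are built from $x<y$ and $x\in X$ with $\land$, $\neg$,
$\exists x$, and $\exists X$, over finite types of variables. Formulas of
\df{S1S$_0$} have only set variables, and their atoms are $X\subseteq Y$ and
$X\lhd Y$ (some element of $X$ is below some element of $Y$). An interpretation
for S1S$_0$ is a sequence of sets of variables. Satisfaction reads every
connective as the corresponding connective of type theory. We write $\models$ if
set variables range over all boolean sequences, and $\mUP$ if they range over UP
sequences. \df{Satisfiable} without qualification refers to $\models$.

Büchi's translation $\alpha$ maps S1S$_0$ formulas to NFAs using operations
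$A\cap B$, $\ol A$, and $\exists_XA$. For the atoms we take the obvious NFAs, in
which accepting states are never left. The NFA $\exists_XA$ arises from $A$ by
letting transitions ignore $X$.

\begin{fact}[{\cite[Sections 6, 8--10]{LS}}]\label{fact-ls2}
The following hold without assumptions.
\begin{enumerate}
\item $\gamma_A$ is a morphism from strings into a finite semigroup.
\item If $(x,y)$ is a match of $A$, then $xy^\omega\models A$. An NFA accepts some
  sequence iff it has a match, and this is decidable.
\item $xy^\omega\models A$ is decidable. There is an NFA $A_{xy^\omega}$ accepting
  exactly the sequences that agree pointwise with $xy^\omega$.
\item The NFAs for the atoms and the operations $A\cap B$ and $\exists_XA$ are
  correct for all sequences. Moreover,
  $xy^\omega\models\ol A\toot xy^\omega\not\models A$.
\item $xy^\omega\mUP\phi\toot xy^\omega\models\alpha(\phi)$. Hence $\phi$ is UP
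  satisfiable iff $\alpha(\phi)$ has a match.
\item Every S1S formula can be translated into an S1S$_0$ formula that is
  equisatisfiable with it in both semantics.
\end{enumerate}
\end{fact}

\section{Labellings}

Let $\sigma$ be a sequence over $\Gamma$. A \df{labelling} for $\sigma$ is a
sequence $\ell$ over a finite type such that $\ell i=\ell j$ implies
$\neg\neg(i\sim j)$. We will obtain labellings in three different ways, and each
time conclude with the following fact. Its proof adapts the usual argument with
the merging relation~\cite{LS,PP}.

\begin{fact}\label{fact-label}
Let $\sigma$ have a labelling.
\begin{enumerate}
\item $\neg\neg\exists\beta.~\beta$ is unbounded and homogeneous for $\sigma$.
\item Assuming \IP, $\sigma$ has a Ramseyan factorisation.
\end{enumerate}
\end{fact}
\begin{proof}
Let $\ell$ be the labelling. Two applications of Fact~\ref{fact-php}, first to $\ell$
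and then to $\lambda n.\,\col(\sigma_m^n)$, give a position $m$ and a color $a$ such
that
\[
\delta:=\{n>m\mid \ell n=\ell m\land\col(\sigma_m^n)=a\}
\]
is unbounded. In case (1) the stable goal justifies this, and in case (2) we use \IP.
Define $\beta$ by recursion: $n\in\beta$ iff $n\in\delta$ and $\col(\sigma_i^n)=a$
for all $i<n$ with $i\in\beta$. Then $\beta$ is homogeneous.

Suppose $\beta$ has a bound $k$. Since the goal is falsity, we may assume that each
of the finitely many $i\in\beta$ merges with $m$, and that some $n\in\delta$ lies
above $k$ and above all the positions where this happens. Then
$\col(\sigma_i^n)=\col(\sigma_m^n)=a$ for all $i\in\beta$, so $n\in\beta$, a
contradiction. Thus $\beta$ is unbounded. In case (2) it is infinite by \MP.
\end{proof}

\section{RF is Excluded Middle for $\Sigma^0_2$}

Let \SXM{n} state $P\lor\neg P$ for all propositions $P$ that consist of $n$
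alternating number quantifiers, starting with $\exists$, in front of a decidable
predicate. We define:
\begin{itemize}
\item[\FI\ $:=$] Every boolean sequence is finite or infinite.
\end{itemize}
The next fact is folklore. We include the proof to show that it needs no choice.

\begin{fact}\label{fact-fi}
The following are equivalent.
\begin{enumerate}
\item \FI.
\item $(\exists n\forall k.\,\neg pnk)\lor(\forall n\exists k.\,pnk)$ for every
  decidable $p$.
\item \SXM2.
\item Every boolean sequence is finite or not finite.
\end{enumerate}
\end{fact}
\begin{proof}
$1\to2$. Define a counter $c$ and a sequence $\beta$ as follows. Let $c0=0$, and let
$t\in\beta$ iff $\exists k\le t.~p(ct)k$. Let $c(t+1)$ be $ct+1$ if $t\in\beta$ and
$ct$ otherwise. If $\beta$ has a bound $t$, then $c$ is constant from $t$ on, and
$\forall k.\,\neg p(ct)k$. If $\beta$ is infinite, the counter passes every $n$, and
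thus $\forall n\exists k.\,pnk$.

$2\to3$ and $3\to4$ are immediate.

$4\to1$. Let $n\in\beta'$ iff $\beta$ has no element up to $n$. Then $\beta'$ is finite
iff $\beta$ has an element. So (4) yields \LPO\ and hence \MP. Thus sequences that are
not finite are infinite.
\end{proof}

\begin{theorem}\label{thm-rf}
Each of \RF, \M{RA}, \M{RP}, \M{FX}, \M{AX}, \M{AC}, and \M{AU} is equivalent to \FI\
and to \SXM2.
\end{theorem}
\begin{proof}
By Facts~\ref{fact-ls1} and~\ref{fact-fi} it suffices to show $\RF\toot\FI$.

$\RF\to\FI$. View $\beta$ as a sequence over the semigroup of booleans with
disjunction. A Ramseyan factorisation of color \btrue\ shows that $\beta$ is infinite,
and one of color \bfalse\ shows that it is finite.

$\FI\to\RF$. \FI\ implies \IP, since the values of a sequence over a finite type
cannot all occur finitely often. Let $\sigma$ be a sequence over $\Gamma$ and $L$ a
list of pairwise non-merging positions. It is decidable whether $n$ merges at $k$ with
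a member of $L$. By Fact~\ref{fact-fi}\,(2), either $L$ can be extended or every
position merges with a member of $L$. Starting from the empty list, we reach the
second case after at most $|\Gamma|$ extensions. Constructive choice now gives a
function mapping every $n$ to a member of $L$ that merges with $n$. This is a
labelling, and Fact~\ref{fact-label} applies.
\end{proof}

By Fact~\ref{fact-fi}\,(4), the instance of \M{FX} for the first-order formula
$\exists x.\neg\exists y.\,x<y\land y\in X$ already implies all of \M{FX}. The next
corollary shows that the absence of choice matters.

\begin{corollary}\label{cor-uc}
Assume that every predicate $p$ with $\forall n.~pn\lor\neg pn$ has a
characteristic boolean sequence. Then \RF, \IP, and \LPO\ are equivalent.
\end{corollary}
\begin{proof}
\IP\ applied to the sequence $\beta'$ from Fact~\ref{fact-fi} gives \LPO. Assuming \LPO,
the bounds of $\beta$ form a boolean sequence. \LPO\ for this sequence, followed by
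\MP, shows that $\beta$ is finite or infinite.
\end{proof}

\section{Single Semigroups}

Let $\RF_\Gamma$ say that every sequence over $\Gamma$ has a Ramseyan factorisation.
A \df{chain} in $\Gamma$ consists of idempotents $e\ne f$ with $e+f=f=f+e$. We call
$\Gamma$ \df{nilpotent} if every idempotent $e$ is a zero, that is, $e+a=e=a+e$ for all
$a$. Both properties are decidable, and a nilpotent semigroup has no chain. Every
color has an idempotent multiple. The following algebraic facts are
standard~\cite{PP}.

\begin{fact}\label{fact-alg}
Let $w$ be a string over $\Gamma$ of length $|\Gamma|+1$.
\begin{enumerate}
\item $\col w=u+e+t$ for some colors $u$, $t$ and some idempotent $e$.
\item If $\Gamma$ has no chain and $e$ is idempotent, then the multiples of $e+a+e$ form
  a group with neutral element $e$.
\item If $\Gamma$ has no chain, then $\forall v\,\exists v'.~\col w+v+v'=\col w$.
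\end{enumerate}
\end{fact}
\begin{proof}
(1) Two prefixes $x$ and $xy$ of $w$ have the same color $u$. Then $u=u+e$ for the
idempotent multiple $e$ of $\col y$. Let $t$ be the color of the part of $w$ after~$x$.

(2) The idempotent multiple $f$ of $e+a+e$ satisfies $e+f=f=f+e$, so $f=e$.

(3) By (2) there is $h$ with $e+t+v+e+h=e$. Take $v':=e+h+t$.
\end{proof}

\begin{fact}\label{fact-nochain}
If $\Gamma$ has no chain, then every sequence over $\Gamma$ has a labelling.
\end{fact}
\begin{proof}
Given $i$ and $j$, let $k:=\max(i,j)+1$ and $k':=k+|\Gamma|+1$. Suppose $i$ and $j$
merge at some $l>k'$. With $w:=\sigma_k^{k'}$ and $v:=\col(\sigma_{k'}^l)$ we have
\[
\col(\sigma_i^k)+\col w+v=\col(\sigma_j^k)+\col w+v .
\]
Adding the color $v'$ from Fact~\ref{fact-alg} shows that $i$ and $j$ merge at $k'$.
Thus $\sim$ is decidable. Let $rn$ be the least position merging with $n$, and let
$\ell n$ be the number of $m<rn$ with $rm=m$. Then $\ell n<|\Gamma|$ by
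Fact~\ref{fact-ls1}, and $\ell i=\ell j$ implies $ri=rj$.
\end{proof}

\begin{fact}\label{fact-ip}
If $\Gamma$ has no chain and is not nilpotent, then $\RF_\Gamma$ implies \IP.
\end{fact}
\begin{proof}
Choose an idempotent $e$ and a color $a$ with $e+a\ne e$ or $a+e\ne e$. Put
$g:=e+a+e$ and $u_\bfalse:=e$. We define colors $s_{bc}$ for booleans $b$ and $c$.
\begin{itemize}
\item If $g\ne e$, let $u_\btrue:=g$ and $s_{bc}:=-u_b+u_c$, in the group of multiples
  of $g$.
\item If $g=e$ and $e+a\ne e$, let $u_\btrue:=e+a$. Then $u_b+u_c=u_c$. Let $s_{bc}:=u_c$.
\item Otherwise let $u_\btrue:=a+e$. Then $u_b+u_c=u_b$. Let $s_{bc}:=u_b$.
\end{itemize}
In each case $s_{bc}+s_{cd}=s_{bd}$, and the equations $s_{bc}=s_{bc'}$ and
$s_{cd}=s_{c'd}$ together imply $c=c'$.

Given a boolean sequence $\beta$, let $\sigma n:=s_{\beta n,\beta(n+1)}$. Then
$\col(\sigma_i^j)=s_{\beta i,\beta j}$. By $\RF_\Gamma$ there is an infinite
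homogeneous sequence $\delta$. For $i<j<k<l$ in $\delta$ we obtain $\beta j=\beta k$. So
$\beta$ takes some value infinitely often.

The general case of \IP\ follows by induction on the number of values. Either the first
value occurs infinitely often, or the other values do, and then we pass to the
subsequence they form.
\end{proof}

\begin{theorem}[Trichotomy]\label{thm-tri}
Let $\Gamma$ be a finite semigroup.
\begin{enumerate}
\item If $\Gamma$ is nilpotent, then $\RF_\Gamma$ holds.
\item If $\Gamma$ has a chain, then $\RF_\Gamma$ is equivalent to \RF.
\item In all other cases $\RF_\Gamma$ is equivalent to \IP.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Fact~\ref{fact-alg}, the color of every string of length $|\Gamma|+1$ is the unique
zero. Cut the sequence into strings of this length.
(2) A chain is a copy of the booleans with disjunction, so the proof of
Theorem~\ref{thm-rf} applies.
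(3) Follows with Facts~\ref{fact-label}, \ref{fact-nochain}, and~\ref{fact-ip}.
\end{proof}

\section{Lookahead}

Let $\mu$ and $\beta$ be boolean sequences. A \df{lookahead} for $\mu$ and $\beta$ is a
boolean sequence $\eta$ such that for all $n$
\[
\eta n=\begin{cases}\beta n&\text{if }n\in\mu,\\ \eta(n+1)&\text{otherwise.}\end{cases}
\]
Thus $\eta$ announces the value of $\beta$ at the next element of $\mu$. We define:
\begin{itemize}
\item[\LA\ $:=$] $\forall\mu\,\beta.~\neg\neg\exists\eta.~\eta$ is a lookahead for $\mu$
  and $\beta$.
\end{itemize}

\begin{fact}\label{fact-mp-la}
\MP\ implies \LA.
\end{fact}
\begin{proof}
The goal is stable, so we may distinguish two cases. If $\mu$ has a bound $k$, let $\eta$ be
false from $k$ on and define it by backward recursion below $k$. Otherwise $\mu$ is
infinite by \MP. Then let $\eta n:=\beta m$, where constructive choice provides the least
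$m\ge n$ in $\mu$.
\end{proof}

\LA\ extends to sequences $\beta$ and $\eta$ over an inhabited finite type $R$. To see this,
represent $R$ as a retract of a type of bit vectors and apply \LA\ to each bit.

A lookahead follows one pending search at a time. We now show that \LA\ can handle any fixed
number of them. Think of a token that is in state $q$ at time $t$, and that either moves to
another state or leaves with a result.

\begin{fact}\label{fact-token}
Assume \LA. Let $Q$ and $R$ be finite types, $R$ inhabited, and $f:\nat\to Q\to Q+R$.
Then, under double negation, there exists $c:\nat\to Q\to R$ with
\[
c\,t\,q=\begin{cases}r&\text{if }f\,t\,q=r\text{ is in }R,\\
c\,(t+1)\,q'&\text{if }f\,t\,q=q'\text{ is in }Q.\end{cases}
\]
\end{fact}
\begin{proof}
By induction on $|Q|$. The empty case is trivial. Let $Q=\{0,\dots,m\}$. We follow one token
and then eliminate its track. Let $p_0:=0$, and let $p_{t+1}$ be $f\,t\,p_t$ if this is in $Q$
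and $0$ otherwise. By \LA\ we may assume a sequence $\eta$ over $R$ such that
$\eta t=f\,t\,p_t$ if this is in $R$, and $\eta t=\eta(t+1)$ otherwise.

Let $\iota_t$ be the increasing bijection from $Q':=\{0,\dots,m-1\}$ to
$Q\setminus\{p_t\}$. Define $f':\nat\to Q'\to Q'+R$ by
\[
f'\,t\,i:=\begin{cases}
r&\text{if }f\,t\,(\iota_ti)=r\text{ is in }R,\\
\eta(t+1)&\text{if }f\,t\,(\iota_ti)=p_{t+1},\\
j&\text{if }f\,t\,(\iota_ti)=\iota_{t+1}j.
\end{cases}
\]
The inductive hypothesis gives $c'$ for $f'$. Put $c\,t\,p_t:=\eta t$ and
$c\,t\,(\iota_ti):=c'\,t\,i$. The equation for $p_t$ is the equation of $\eta$, and the three
cases for $\iota_ti$ follow from the equations of $c'$.
\end{proof}

Let $\sigma$ be a sequence over $\Gamma$. A \df{test} is a function $h$ that maps a position
and a color either to an element of $R$ or to failure. The \df{search from $n$ returns $r$}
if there is $k>n$ such that $h\,k\,(\col(\sigma_n^k))=r$ and $h\,l\,(\col(\sigma_n^l))$ fails
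for all $n<l<k$.

\begin{fact}\label{fact-search}
Assume \LA\ and let $h$ be a test into an inhabited finite type $R$. Then, under double
negation, there is a sequence $\ell$ over $R$ such that $\ell n=r$ whenever the search from $n$
returns $r$.
\end{fact}
\begin{proof}
Let $f\,t\,a$ be the result $h\,t\,a$ if the test succeeds, and the state $a+\sigma t$
otherwise. Take $c$ from Fact~\ref{fact-token} with $Q:=\Gamma$, and put
$\ell n:=c\,(n+1)\,(\sigma n)$. By induction on $k$ we have
$\ell n=c\,k\,(\col(\sigma_n^k))$ as long as the test has failed at all positions between $n$
and $k$.
\end{proof}

\begin{fact}\label{fact-weak-ramsey}
Assume \LA\ and let $\sigma$ be a sequence over $\Gamma$. Then, under double negation, $\sigma$
has an unbounded homogeneous sequence.
\end{fact}
\begin{proof}
The goal is stable. With at most $|\Gamma|$ case distinctions we obtain a nonempty list $L$ of
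pairwise non-merging positions that cannot be extended. Hence
$\forall n.~\neg\neg\exists m\in L.~m\sim n$. Let $h\,k\,a$ be the first $m\in L$ with $m<k$
and $\col(\sigma_m^k)=a$, failing if there is none. Take $\ell$ from Fact~\ref{fact-search}. If
$n$ merges with a member of $L$, the search from $n$ returns a member of $L$ that merges with
$n$. So $\neg\neg(\ell n\sim n)$ for all $n$, and $\ell$ is a labelling. The claim follows with
Fact~\ref{fact-label}.
\end{proof}

\section{Weak Acceptance}

We say that $A$ \df{weakly accepts} $\sigma$, and write $\sigma\mw A$, if
\[
\neg\neg\exists\rho.~\rho\text{ is a run of $A$ on $\sigma$ whose set of accepting
positions is unbounded.}
\]
Weak acceptance is stable and follows from acceptance. We show that under \LA\ it behaves like
acceptance of UP sequences.

An \df{$(x,y)$-marking} of $\sigma$ for $A$ is an unbounded $\beta$ with $0\notin\beta$ such that
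$\gamma_A(\sigma_0^i)=\gamma_Ax$ for all $i\in\beta$, and $\gamma_A(\sigma_i^j)=\gamma_Ay$ for all
$i<j$ in $\beta$.

\begin{fact}\label{fact-marking}
Assume \LA\ and let $\sigma$ have an $(x,y)$-marking for $A$. Then $\sigma\mw A$ iff $(x,y)$ is a
match of $A$.
\end{fact}
\begin{proof}
Let $\beta$ be the marking, and write $\gamma$ for $\gamma_A$. Both sides are stable.

Let $\rho$ be a run witnessing $\sigma\mw A$. By Fact~\ref{fact-php} we may assume a state $q$
such that $\{n\in\beta\mid\rho n=q\}$ is unbounded. Choose $i$ in this set, an accepting position
$l\ge i$, and $j>l$ in this set. Then $(\rho0,q)\in(\gamma x)_1$ and $(q,q)\in(\gamma y)_2$.

Conversely, let $p$ and $q$ witness the match. We apply Fact~\ref{fact-search} to
$\lambda n.\,\gamma(\sigma n)$ and the test that returns its color argument at positions in
$\beta$ and fails elsewhere. This gives $\ell$ with $\ell n=\gamma(\sigma_n^k)$ whenever $k$ is the
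least element of $\beta$ above $n$. Since $\beta$ is unbounded, we may assume that this $k$ is
given whenever we prove a decidable claim. In particular, $\ell0=\gamma x$, and
$\ell n=\gamma y$ for $n\in\beta$.

We define states $\rho n$ and flags $o_n\in\{1,2\}$ by recursion, maintaining the invariant
$(\rho n,q)\in(\ell n)_{o_n}$. Flag $2$ means that an accepting state is still owed. We start with
$\rho0:=p$ and $o_0:=1$.
\begin{itemize}
\item If $n+1\in\beta$, let $\rho(n+1):=q$ and $o_{n+1}:=2$. The invariant holds since
  $(q,q)\in(\gamma y)_2$. Here $\ell n=\gamma(\sigma n)$. So $(\rho n,\sigma n,q)$ is a
  transition, and $\rho n$ is accepting if $o_n=2$.
\item Otherwise let $o_{n+1}$ be $2$ iff $o_n=2$ and $\rho n$ is not accepting. Let $\rho(n+1)$ be
  the first state $r$ such that $(\rho n,\sigma n,r)$ is a transition and
  $(r,q)\in(\ell(n+1))_{o_{n+1}}$. Existence of $r$ is decidable, so we may assume $k$ as above.
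  The invariant gives a path on $\sigma_n^k$, and its second state qualifies.
\end{itemize}
Then $\rho$ is a run on $\sigma$. Let $i<j$ be consecutive elements of $\beta$. We have $o_i=2$, and
the flag either drops before $j$ or is still $2$ at $j-1$. In both cases there is an accepting
position $n$ with $i\le n<j$. Thus $\sigma\mw A$.
\end{proof}

\begin{fact}[UP Approximation]\label{fact-approx}
Assume \LA. For every sequence $\sigma$ and NFAs $A_1,\dots,A_d$ over its alphabet,
\[
\neg\neg\exists xy\,\forall k.~~\sigma\mw A_k~\toot~xy^\omega\models A_k .
\]
\end{fact}
\begin{proof}
Let $\gamma$ be the product of the morphisms $\gamma_{A_k}$. By Fact~\ref{fact-weak-ramsey} we may
assume an unbounded homogeneous sequence for $\lambda n.\,\gamma(\sigma n)$, with elements
$m<i<j$. Let $\beta$ consist of its elements above $m$, and put $x:=\sigma_0^i$ and
$y:=\sigma_i^j$. Since $\gamma(\sigma_m^n)=\gamma y$ for all $n\in\beta$, the sequence $\beta$ is an
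$(x,y)$-marking of $\sigma$ for every $A_k$.

We also have $\gamma x+\gamma y=\gamma(\sigma_0^j)=\gamma x$ and
$\gamma y+\gamma y=\gamma(\sigma_m^j)=\gamma y$. So the positions $|x|+n|y|$ form an
$(x,y)$-marking of $xy^\omega$. By Facts~\ref{fact-marking} and~\ref{fact-ls2}, both
$\sigma\mw A_k$ and $xy^\omega\models A_k$ are equivalent to $(x,y)$ being a match of $A_k$.
\end{proof}

\begin{corollary}\label{cor-weak}
Assume \LA.
\begin{enumerate}
\item $\sigma\mw A\cap B\toot\sigma\mw A\land\sigma\mw B$.
\item $\sigma\mw\ol A\toot\neg(\sigma\mw A)$.
\item If $\sigma\mw A$, then $A$ has a match.
\item If $xy^\omega\mw A$, then $xy^\omega\models A$.
\end{enumerate}
\end{corollary}
\begin{proof}
All claims are stable. For (1)--(3), apply Fact~\ref{fact-approx} to the NFAs involved and use
Fact~\ref{fact-ls2}. For (4), apply it to $xy^\omega$, $A$, and $A_{xy^\omega}$. The resulting UP
sequence is accepted by both NFAs, so it agrees with $xy^\omega$.
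\end{proof}

\begin{fact}\label{fact-trans}
Assume \LA. Then $\neg\neg(\sigma\models\phi)\toot\sigma\mw\alpha(\phi)$ for all S1S$_0$ formulas
$\phi$ and all interpretations $\sigma$.
\end{fact}
\begin{proof}
By induction on $\phi$. The NFAs for atoms never leave accepting states, so for them weak
acceptance is the double negation of acceptance. Conjunction and negation follow with
Corollary~\ref{cor-weak}.

Consider $\exists X.\phi$, and write $\tau\approx_X\sigma$ if $\tau$ and $\sigma$ agree except on
$X$. A sequence is a run of $\exists_XA$ on $\sigma$ iff it is a run of $A$ on some
$\tau\approx_X\sigma$, where $\tau n$ is found by finite search. Hence
\begin{align*}
\sigma\mw\exists_X\alpha(\phi)
&~\toot~\neg\neg\exists\tau\approx_X\sigma.~\tau\mw\alpha(\phi)\\
&~\toot~\neg\neg\exists\tau\approx_X\sigma.~\neg\neg(\tau\models\phi)
~\toot~\neg\neg(\sigma\models\exists X.\phi).\qedhere
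\end{align*}
\end{proof}

\section{Decidability of S1S}

\begin{fact}\label{fact-agree}
Assume \LA. Then $xy^\omega\models\phi\toot xy^\omega\mUP\phi$ for all S1S$_0$ formulas $\phi$.
\end{fact}
\begin{proof}
The direction from left to right follows with Fact~\ref{fact-trans},
Corollary~\ref{cor-weak}\,(4), and Fact~\ref{fact-ls2}\,(5). The other direction follows by
induction on $\phi$. Atoms have the same meaning in both semantics. Conjunction and existential
quantification use the inductive hypothesis, and negation uses the first direction.
\end{proof}

We now express \LA\ in S1S. We use $\to$, $\toot$, and $\forall$ as the classical abbreviations.
Applied to stable formulas, they have their ordinary meaning. Let $y=x+1$ abbreviate
$x<y\land\neg\exists z.\,x<z\land z<y$, and put
\begin{align*}
\psi&:=\exists Z\,\forall xy.~y=x+1\to
\bigl(x\in X\to(x\in Z\toot x\in Y)\bigr)\land\bigl(x\notin X\to(x\in Z\toot y\in Z)\bigr),\\
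\chi&:=\neg\exists XY.\,\neg\psi .
\end{align*}

\begin{fact}\label{fact-chi}
$\chi$ is satisfiable iff \LA\ holds, and $\neg\psi$ is unsatisfiable iff \LA\ holds. In UP
semantics, $\chi$ is satisfiable and $\neg\psi$ is not.
\end{fact}
\begin{proof}
The formula $\psi$ says that $X$ and $Y$ have a lookahead. This gives the first claims. For a UP
sequence $\mu$, the period shows whether $\mu$ is finite or infinite. In both cases the
construction in Fact~\ref{fact-mp-la} turns UP sequences $\mu$ and $\beta$ into a UP lookahead.
\end{proof}

Let $Q$ be a finite type and $E$ a sequence of sets of pairs over $Q$. A \df{path} through $E$ is a
finite or infinite succession $q_0,q_1,\dots$ with $(q_t,q_{t+1})\in Et$ at every step. The
following is the bounded-width König lemma of~\cite{KMPS}, stated without a designated start
vertex and with a doubly negated conclusion.
\begin{itemize}
\item[\BK\ $:=$] For all $Q$ and $E$, if $E$ has paths of every finite length, then
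  $\neg\neg\exists\rho.~\rho$ is an infinite path through $E$.
\end{itemize}

\begin{theorem}[Decidability]\label{thm-la}
The following are equivalent.
\begin{enumerate}
\item \LA.
\item \BK.
\item Büchi's procedure is correct: an S1S$_0$ formula $\phi$ is satisfiable iff $\alpha(\phi)$ has
  a match.
\item Every satisfiable S1S formula is UP satisfiable.
\item Every UP satisfiable S1S formula is satisfiable.
\end{enumerate}
Each of them follows from \MP\ and yields a function deciding satisfiability of S1S formulas.
\end{theorem}
\begin{proof}
$1\to3$. If $\sigma\models\phi$, then $\alpha(\phi)$ has a match by Fact~\ref{fact-trans} and
Corollary~\ref{cor-weak}\,(3). If $(x,y)$ is a match, then $xy^\omega\models\phi$ by
Facts~\ref{fact-ls2} and~\ref{fact-agree}.

By Fact~\ref{fact-ls2}, (3) implies (4), (5), and decidability. By Fact~\ref{fact-chi}, each of (4)
and (5) implies (1).

$2\to1$. Take $Q:=\bool$, and let $Et$ contain $(b,b')$ iff $b=\beta t$ in case $t\in\mu$, and
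$b=b'$ otherwise. Backward recursion gives paths of every length, and an infinite path is a
lookahead.

$1\to2$. Let $A$ be the NFA with states $Q$, all initial and accepting, that has a transition
$(p,e,q)$ whenever $(p,q)\in e$. Its runs on $E$ are the infinite paths through $E$. Let $B$ be the
subset automaton of $A$ restricted to nonempty sets, with all states accepting. Then $B$ accepts
exactly the sequences that have paths of every length, among them $E$. Take $x$ and $y$ from
Fact~\ref{fact-approx} for $E$, $A$, and $B$. Since $xy^\omega\models B$, the NFA $A$ has a path on
$xy^{|Q|}$. This path repeats a state at two of the $|Q|+1$ positions $|x|+n|y|$. Hence
$xy^\omega\models A$, and so $E\mw A$.

Finally, \MP\ implies (1) by Fact~\ref{fact-mp-la}.
\end{proof}

\section{Sheaf Models}

It remains to show that the principles we have considered are distinct. We define:
\begin{itemize}
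\item[\DS\ $:=$] For all finite types of variables there exists a boolean function deciding
  satisfiability of S1S formulas.
\end{itemize}

Independence results need a fixed theory. Let \TT\ be dependent type theory with products, sums,
the usual inductive data types, cumulative predicative universes, and an impredicative universe
\Prop. Falsity, equality, and accessibility eliminate into all types, whereas $\lor$ and $\exists$
eliminate only into \Prop. Constructive choice is available. This is the part of Coq's type theory
on which the preceding sections rest. From now on we reason in ZFC with infinitely many inaccessible
cardinals, which serve to interpret the universes.

For every topological space $S$, the sheaves on $S$ form a model of \TT, with \Prop\ interpreted by
the subobject classifier (see~\cite{GSS} for the universes). We use the standard description of
this model~\cite{FH}. Truth values are open sets, and negation is the interior of the complement.
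Numbers and formulas form constant sheaves. Boolean sequences over an open set $U$ are the
continuous maps from $U$ into Cantor space $2^\omega$. An existential statement holds where it has
local witnesses.

\begin{fact}\label{fact-sheaf}
\LA\ holds at every isolated point of $S$, and $\neg\LA$ holds on every open set homeomorphic to
Cantor space.
\end{fact}
\begin{proof}
Over an isolated point the logic is classical. For the second claim, identify the open set with
$2^\omega\times2^\omega$, and let $\mu$ and $\beta$ be the projections. It suffices to show that
they have no continuous lookahead $\eta$ on a nonempty open set $U$.

Such a $U$ contains all points with certain prefixes of some length $n$. Let $z$ continue these
prefixes with \bfalse. For $k\ge n$ and a boolean $b$, obtain $z_k^b$ from $z$ by setting $\mu k$
to \btrue\ and $\beta k$ to $b$. The lookahead equations give $\eta(z_k^b)\,n=b$. For both values
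of $b$ the points $z_k^b$ converge to $z$. So $\eta$ is not continuous at $z$.
\end{proof}

\begin{fact}\label{fact-low}
In \TT, \LA\ does not imply \MP, \DS\ does not imply \LA, and \DS\ is unprovable.
\end{fact}
\begin{proof}
Let $S$ be the one-point compactification of $\nat$. The isolated points are dense and \LA\ is
stable, so \LA\ holds everywhere. Let $\beta$ be the sequence that has the single element $n$ at
the point $n$ and is empty at $\infty$. It holds everywhere that $\beta$ is not constantly false,
but $\exists n.\,n\in\beta$ fails at $\infty$. Thus \MP\ is not valid.

Let $S$ be Cantor space. Then $\neg\LA$ holds. For each formula $\phi$, the statement that $\phi$ is
satisfiable has no parameters, so its truth value is invariant under all homeomorphisms of $S$.
These act transitively, so the truth value is $\emptyset$ or $S$. The set-theoretic function that
tells which case occurs defines a map of constant sheaves deciding satisfiability. Thus \DS\ holds.

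Let $S\subseteq\mathbb R$ consist of the middle-thirds Cantor set and the points $-1/n$ for
$n\ge1$. By Fact~\ref{fact-sheaf}, every neighbourhood of $0$ contains points where \LA\ holds and
points where $\neg\LA$ holds. So $\LA\lor\neg\LA$ fails at $0$. But \DS\ implies
$\LA\lor\neg\LA$ by Fact~\ref{fact-chi}.
\end{proof}

\section{Oracle Models}

Sheaf models satisfy the assumption of Corollary~\ref{cor-uc}, so they cannot separate \IP\ from
\RF. We need models in which proofs may consult an oracle while functions may not. We obtain them by
combining the assembly model of type theory~\cite{Luo,Streicher} with the oracle modalities of
realizability~\cite{Hyland,Kihara,AB}.

Let $K$ be one of Kleene's partial combinatory algebras~\cite{vO}: $K_1$, the numbers with partial
recursive application, or $K_2$, Baire space with partial continuous application. A \df{problem}
specifies a set of \df{instances} $u\in K$, and for each instance a nonempty set of \df{solutions}
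in $K$. For $P\subseteq K$ let $JP$ be the least set containing
\begin{itemize}
\item the \df{leaf} $\langle0,a\rangle$ for every $a\in P$, and
\item the \df{query} $\langle1,u,k\rangle$ whenever $u$ is an instance and $k\cdot v\in JP$ for
  every solution $v$ of $u$.
\end{itemize}
By induction, every way of answering the queries of an element of $JP$ reaches a leaf in $P$ after
finitely many steps. In particular, $J\emptyset=\emptyset$. A fixed-point combinator gives an element
$\M{bind}$ with
\[
\M{bind}\,f\,\langle0,a\rangle=f\cdot a,\qquad
\M{bind}\,f\,\langle1,u,k\rangle=\langle1,u,\lambda v.\,\M{bind}\,f\,(k\cdot v)\rangle .
\]
If $f$ maps $P$ into $JP'$, then $\M{bind}\,f$ maps $JP$ into $JP'$. An \df{evaluator} for $P$ is an
element of $K$ that maps $JP$ into $P$.

\begin{fact}\label{fact-model}
Every problem gives a model of \TT\ in which types are assemblies over $K$, propositions are subsets
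of $K$, and $\lor$ and $\exists$ are interpreted by applying $J$ to their usual sets of realizers.
The model satisfies \MP.
\end{fact}
\begin{proof}
An assembly is a set whose elements have nonempty sets of realizers, and terms are functions tracked
by an element of $K$. Products, sums, data types, and predicative universes are interpreted as usual.
We change only \Prop. Its elements are the sets $P\subseteq K$ that have an evaluator, and the
realizers of the element $P$ are its evaluators. As a type, $P$ is the assembly with one element
realized by the members of $P$, or the empty assembly if $P=\emptyset$. As usual, Aczel's coding of
functions makes a product of such assemblies again one of this form.

Consider a family of propositions $P_a$ over an assembly. Since the family is tracked, a realizer $n$
of $a$ gives an evaluator $s_n$ for $P_a$. The product consists of the $f$ with $f\cdot n\in P_a$ for
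all $a$ and all realizers $n$ of $a$. It has the evaluator
$\lambda e\,n.\,s_n\cdot(\M{bind}\,(\lambda f.\langle0,f\cdot n\rangle)\,e)$. So \Prop\ is
impredicative.

Every set $JP$ has the evaluator $\M{bind}\,(\lambda a.a)$. This justifies the interpretation of
$\lor$ and $\exists$. They are introduced with leaves, and eliminated into a proposition with
$\M{bind}$ followed by the evaluator of that proposition.

The identity is an evaluator for both $\emptyset$ and $K$. So every subset of an assembly defines a
predicate. This interprets falsity and equality, with their usual eliminations into all types.
Accessibility is defined impredicatively. If it is realized for $x$, then induction for the subset of
set-theoretically accessible elements shows that $x$ is accessible for the relation of realized pairs.
Recursion on accessibility is thus defined in set theory and tracked by a fixed point.

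Finally, if $\exists n.\,n\in\beta$ or its double negation is realized, then $\beta$ really has an
element, because $J\emptyset=\emptyset$. Unbounded search finds the least one. This gives constructive
choice and \MP.
\end{proof}

The sequences over a finite type are the computable ones for $K_1$, realized by their indices, and all
sequences for $K_2$, realized by themselves. The statements that $\beta$ is finite and that $\beta$ is
infinite are realized iff they are true. A realizer can be computed from a bound in the first case, and
from $\beta$ in the second. For $K_2$, likewise, $\sigma\models A$ is realized iff it is true, and a
realizer can be computed from an accepting run.

\begin{fact}\label{fact-rf-xm}
In \TT, \RF\ does not imply \SXM3. In particular, it does not imply \XM.
\end{fact}
\begin{proof}
Take $K_1$. The instances are the indices of total boolean functions. The unique solution says whether
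the sequence is finite and, if so, gives its least bound. One query realizes \FI, so \RF\ holds.

All queries can be answered with the oracle $\emptyset''$. Hence, if $\forall n.~pn\lor\neg pn$ is
realized, the set of $n$ for which $pn$ is realized is computable in $\emptyset''$. A $\Sigma^0_3$
statement is realized iff it is true, since a true $\Pi^0_2$ statement has a computable witness
function. So \SXM3 fails for a $\Sigma^0_3$-complete predicate.
\end{proof}

We now define the usual form of the complementation theorem:
\begin{itemize}
\item[\WC\ $:=$] For every NFA $A$ there is an NFA $B$ with
  $\forall\sigma.~\sigma\models B\toot\sigma\not\models A$.
\end{itemize}
\M{AC} implies \WC. By Fact~\ref{fact-ls2}\,(4), \WC\ implies that every S1S$_0$ formula is equivalent
to an automaton.

\begin{fact}\label{fact-wc}
In \TT, \WC\ implies \MP, but \MP\ implies neither \IP\ nor \WC.
\end{fact}
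\begin{proof}
By \WC\ there is an NFA $B$ accepting exactly the boolean sequences that are not constantly false. An
accepting run on such a sequence $\beta$ has the same accepting state at two positions $0<i<j$. If
$\beta$ had no element below $j$, then $B$ would accept the constantly false sequence. So a bounded
search finds an element.

For the other claims take $K_2$ and the problem without instances. A realizer of \IP\ would choose a
recurring value continuously. But $\bfalse^n\btrue^\omega$ converges to $\bfalse^\omega$.

A realizer of \WC\ would give an NFA accepting exactly the finite sequences, with a continuous choice of
accepting runs. Given a prefix $w$, consider the run chosen for $w\,\btrue\,\bfalse^\omega$, and pick an
accepting position beyond those picked so far. By continuity, a long enough prefix
$w\,\btrue\,\bfalse^n$ determines the chosen run up to this position. Repeating this step, we obtain in
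the limit an accepting run on an infinite sequence, a contradiction.
\end{proof}

\section{IP and WC do not imply RF}

We use $K_2$ with an oracle that provides recurring values and accepting runs. The runs of a badly
chosen automaton can reveal whether a sequence is finite. We therefore need complement automata that can
recover from wrong guesses.

Let $A$ be an NFA and $L$ the complement of its language. By McNaughton's theorem and the parity normal
form~\cite{McN,Thomas}, $L$ is recognised by a deterministic parity automaton. This automaton assigns a
priority to every position, depending only on the input up to that position. It accepts iff the largest
priority occurring infinitely often is even.

The NFA $B_A$ simulates the parity automaton. It first waits, and at some step \df{commits} to an even
number $p$ not exceeding the largest priority. From then on it blocks on priorities above $p$, and it is
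\df{ready}, \df{spent}, or \df{watching} an even number $r<p$. It is ready after the commitment and after
every occurrence of $p$. While ready, it may start watching any even $r<p$. While watching $r$, it becomes
spent on a priority strictly between $r$ and $p$. After the commitment, it enters an accepting state
exactly when it reads $p$, or reads $r$ while watching $r$.

\begin{fact}\label{fact-recover}
$B_A$ accepts exactly $L$. Moreover, let $\sigma\in L$, and consider a finite run on $\sigma_0^m$ that has
committed to $p$. If the priorities from position $m$ on are at most $p$ and include $p$, then the run
extends to an accepting run on $\sigma$.
\end{fact}
\begin{proof}
In an accepting run committed to $p$, either $p$ recurs forever, or the run eventually watches one $r$
forever. The largest recurring priority is then $p$ or $r$, so it is even.

For the extension, continue to the next occurrence of $p$. If $p$ recurs forever, stay ready. Otherwise let
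$r<p$ be the largest recurring priority, stay ready until all larger priorities have ceased, and then watch
$r$. Finally, every $\sigma\in L$ is accepted by committing late enough to its largest recurring priority.
\end{proof}

We code NFAs by numbers and consider the problem with two kinds of instances:
\begin{itemize}
\item a boolean sequence, whose solutions are the values it takes infinitely often;
\item an NFA $A$ together with a sequence it does not accept, whose solutions are the accepting runs of
  $B_A$ on that sequence.
\end{itemize}
In the resulting model, one query realizes \IP\ for boolean sequences, and this implies \IP\ as in
Fact~\ref{fact-ip}. The model also satisfies \WC. The map $A\mapsto B_A$ on codes is realized, as is every
function on numbers. One query realizes $\sigma\not\models A\to\sigma\models B_A$, and the converse
implication is trivially realized because the two languages are disjoint.

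To refute \FI\ we answer queries in such a way that finite and infinite sequences both remain possible. A
\df{stage} is a nonempty Polish space $Z$ with a continuous map $\pi:Z\to2^\omega$ such that
$D:=\{z\mid\pi z\text{ is finite}\}$ and its complement are both dense. Note that $D$ is $F_\sigma$, and
that nonempty open subsets of stages are stages.

\begin{fact}\label{fact-stage}
Let $(Z,\pi)$ be a stage and $u$ a continuous map from $Z$ to instances. Then there are a stage of the form
$(Z',\pi\circ h)$, with $h:Z'\to Z$ continuous, and a continuous map $s$ on $Z'$ such that $sz$ is a
solution of $u(hz)$ for all $z\in Z'$.
\end{fact}
\begin{proof}
Passing to an open subset, we may assume that the kind of the instance and the NFA do not depend on $z$.

Suppose the instances are boolean sequences. Let $G_b$ be the $G_\delta$ set of all $z$ such that $uz$ takes
the value $b$ infinitely often. The two sets $D\cap G_b$ cover $D$, so one of them is dense in a nonempty open
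set $U$. Let $Z':=U\cap G_b$, let $h$ be the inclusion, and let $sz:=b$. Then $D\cap Z'$ is dense in $Z'$. By
the Baire category theorem so is $Z'\setminus D$, being the intersection of two dense $G_\delta$ subsets of
$U$.

Suppose the instances are sequences $uz\in L$ for the NFA $A$. Let $p$ be least such that, for some nonempty
open $U$ and some $n$, all priorities of $uz$ at positions from $n$ on are at most $p$ for all $z\in U$. Fix
such $U$ and $n$. By minimality of $p$, each of the open sets
\[
O_m:=\{z\in U\mid uz\text{ has priority $p$ at some position}\ge m\}
\]
is dense in $U$. By the Baire category theorem they have a common point, so $p$ is even. Let $Z'$ consist of
the pairs $(z,\rho)$ where $z\in U$ and $\rho$ is an accepting run of $B_A$ on $uz$ that commits to $p$ when
reading position $n$. Let $h$ and $s$ be the projections. The space $Z'$ is a $G_\delta$ subset of a Polish
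space, hence Polish. It is nonempty by Fact~\ref{fact-recover} applied to a point of $O_{n+1}$.

Every nonempty open subset of $Z'$ contains a nonempty basic set given by an open $V\subseteq U$ and a run on
the first $m>n$ letters, where these letters of $uz$ are constant on $V$. By Fact~\ref{fact-recover}, the image
of this basic set under $h$ contains the nonempty open set $V\cap O_m$. So preimages of dense sets under $h$
are dense, and $Z'$ is a stage.
\end{proof}

\begin{fact}\label{fact-ip-rf}
In \TT, $\IP\land\WC$ does not imply \RF.
\end{fact}
\begin{proof}
Suppose \FI\ is realized in the model above. Let $P_\beta$ be the tagged union of the realizers of ``$\beta$ is
finite'' and ``$\beta$ is infinite''. We construct stages $(Z_n,\pi_n)$ and continuous maps $t_n$ with
$t_nz\in JP_{\pi_nz}$. Let $Z_0:=2^\omega$, let $\pi_0$ be the identity, and let $t_0$ be given by the realizer.

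No $t_nz$ is a leaf. Otherwise $t_n$ would yield leaves with the same tag on a neighbourhood of $z$. But the tag
says whether $\pi_nz$ is finite, and both cases occur in every neighbourhood. Hence
$t_nz=\langle1,uz,kz\rangle$ with $u$ and $k$ continuous. Fact~\ref{fact-stage} gives a stage $Z_{n+1}$ with maps
$h_n$ and $s$, and we put $t_{n+1}z:=k(h_nz)\cdot sz$. We then shrink $Z_{n+1}$ to a nonempty open subset whose
images in $Z_0,\dots,Z_n$ have diameter at most $2^{-n}$, for complete metrics fixed at the earlier steps.

For each $m$, the images of the later stages in $Z_m$ are nonempty and nested, and their diameters tend to $0$.
So they converge to a point $z_m\in Z_m$. By continuity, $h_mz_{m+1}=z_m$. Thus $t_0z_0,t_1z_1,\dots$ arises by
answering the queries of $t_0z_0$ correctly and never reaches a leaf. This contradicts $t_0z_0\in JP_{z_0}$. So
\FI\ is not realized, and neither is \RF.
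\end{proof}

\begin{theorem}\label{thm-main}
The following implications hold in \TT:
\[
\XM\to\RF\to\IP\to\MP\to\LA\to\DS,\qquad\qquad\RF\to\WC\to\MP .
\]
None of them can be reversed, and \DS\ is unprovable. Moreover, \RF\ is equivalent to \SXM2, does not imply
\SXM3, and does not follow from $\IP\land\WC$.
\end{theorem}
\begin{proof}
The positive claims follow with Facts~\ref{fact-ls1} and~\ref{fact-wc} and Theorems~\ref{thm-rf}
and~\ref{thm-la}. The negative claims are Facts~\ref{fact-low}, \ref{fact-rf-xm}, \ref{fact-wc},
and~\ref{fact-ip-rf}.
\end{proof}

In particular, the three cases of Theorem~\ref{thm-tri} have different strength.

\section{Final Remarks}

The constructive theory of S1S has two separate thresholds. Satisfaction of formulas is classical exactly if
excluded middle holds for $\Sigma^0_2$ propositions. Satisfiability of formulas is decided by Büchi's procedure
exactly if the sentence \LA\ holds. The second condition is far weaker than the first. For instance, it holds
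in the model of Fact~\ref{fact-wc}, where \IP\ and \RF\ are refuted.

We leave two questions open. First, we have placed \WC\ strictly between \MP\ and \RF, but we have not identified
it with a familiar logical principle. Second, \DS\ asks only for a boolean function, and the function in the model
over Cantor space is not claimed to be recursive. We do not know whether the existence of a Turing machine
deciding AS satisfiability implies \LA.

\end{document}
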